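\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{Ind}}

\title{Basic Solutions of Degenerate Planar Elliptic Equations\\
with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study the equation $Lu=A_0u+B_0\ov u$, where the
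complex vector field $L$ loses ellipticity along a circle and the coefficients
are measurable functions of both variables. For bounded coefficients, each
winding number carries exactly two independent basic solutions. A necessary and
sufficient condition is found on the growth of $B_0$ under which this remains
true. The optimal separation between the growth rates of basic solutions is
computed. Laurent expansions are obtained for first and second order equations.

\begin{center}CONTENTS\end{center}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[] Introduction
\item[1] Preliminaries
\item[2] Basic Solutions
\item[3] Examples
\item[4] Asymptotic Behavior of the Basic Solutions
\item[5] The Kernels
\item[6] The Homogeneous Equation
\item[7] The Second Order Equation
\item[] References
\end{itemize}

\section*{Introduction}
The subject of this paper is the equation
\begin{equation}\label{orig}
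Lu=A_0u+B_0\ov u,\qquad
L=\lambda\frac{\pa}{\pa\varphi}-ir\frac{\pa}{\pa r},\qquad
\lambda=a+ib,\quad a>0,
\end{equation}
on $\R^+\times\cir$. The field $L$ is the normal form of a complex vector field
that degenerates to first order along a closed curve to which it is tangent
\cite{Mez-JFA}. The curve is here the circle $r=0$. For differentiable
coefficients that depend only on $\varphi$, Meziani \cite{Mez} built a function
theory for (\ref{orig}) on the solutions
\begin{equation}\label{pure}
r^\sigma g(\varphi)+\ov{r^\sigma h(\varphi)},\qquad \sigma\in\C,
\end{equation}
which he called basic. His main result, Theorem 2.1 of \cite{Mez}, asserts that
each winding number carries exactly two $\R$-independent solutions of this form.
(Our references to \cite{Mez} are to the arXiv version of October 2009.)

When $b=0$, (\ref{orig}) is a generalized Cauchy--Riemann equation with a
singular point; see \cite{Usm} and \cite{Mez-CV}. If also $A_0=0$, the problem for
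$\sigma$ is self-adjoint, and the count of two eigenvalues per winding number is
known from Hofer, Wysocki and Zehnder \cite{HWZ}. Coefficients that depend on $r$
have mostly been treated as small or as $O(r^\tau)$ perturbations of coefficients
that do not; see de Lessa Victor and Meziani \cite{LM} and the references there.
The preprint \cite{Tun} considers solvability and boundary problems for bounded
measurable coefficients. We know of no earlier result on the number of basic
solutions without separation of variables.

We use the first integral $\zeta=s+it=\lambda\log r+i\varphi$. It turns $L$ into
$-iaD$ and (\ref{orig}) into
\begin{equation}\label{eq}
Du=Au+B\ov u,\qquad D=\frac{\pa}{\pa s}+i\frac{\pa}{\pa t},\qquad
A=\frac{iA_0}{a},\quad B=\frac{iB_0}{a},
\end{equation}
on the cylinder $\cyl=\R\times\cir$. We call a solution \emph{basic} if it has no
zeros and satisfies a mild growth condition, which for bounded coefficients amounts
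to power growth in $r$ and $1/r$. Let $E_j$ consist of $0$ and the basic solutions
with winding number $j$. Our main result (Theorem \ref{main}) is the following.
Let $M(s)\ge1$ be a Lipschitz function. Then every $E_j$ is a real vector space of
dimension two, for all measurable $A,B$ with $|B|\le M(s)$ and $A=O(1+|s|)$,
\emph{if and only if}
\begin{equation}\label{div}
\int_{-\infty}^0M(s)e^{-\pi M(s)}ds=\int_0^\infty M(s)e^{-\pi M(s)}ds=\infty .
\end{equation}
In particular the conclusion holds for all bounded measurable $A_0(r,\varphi)$ and
$B_0(r,\varphi)$, with no smallness and no limit at $r=0$. It also holds for
vector fields that degenerate to higher or infinite order (Remark \ref{order}).
The bound
\[
|B_0|\le\frac a\pi\Big(\log\log\frac1r+\kappa\log\log\log\frac1r\Big)+C
\]
near $r=0$ is admissible exactly when $\kappa\le2$.

In section 4 we show that, when $|B|\le m$, the elements of $E_{j+1}$ grow faster
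than those of $E_j$ by a factor $e^{\gamma s}$ at least, where $\gamma=\gamma_1(m)$
is defined by
\[
\int_0^{2\pi}\frac{d\theta}{\gamma+2m|\sin\theta|}=2\pi .
\]
This exponent is optimal for every $m$, and $\gamma_1(m)\sim4me^{-\pi m}$ as
$m\to\infty$. For coefficients independent of $r$ it follows that the real parts
of the exponents $\sigma$ increase strictly with the winding number. Hence the
hypotheses (6.14) and $\mathcal H_2$ of \cite{Mez} always hold. We also find that
Theorem 2.1 of \cite{Mez} needs a correction: one of the two solutions may contain
$\log r$, and is then not of the form (\ref{pure}) (section 3.2).

Kernels are constructed in section 5. They are used in section 6 to expand every
solution in a cylinder as $\sum u_j$ with $u_j\in E_j$, and to describe the
solutions near $r=0$. Section 7 gives the corresponding expansion for second
order equations. The nonhomogeneous equation is not considered.

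Several of our tools are classical. The similarity principle and the construction
of formal powers and kernels from it go back to Bers \cite{Bers} and Vekua
\cite{Vek}. The winding number is used as a Lyapunov function for
Cauchy--Riemann equations in \cite{BMV}. The spaces $E_j$ are elliptic analogues
of the Floquet bundles of Chow, Lu and Mallet-Paret \cite{CLM} for parabolic
equations. The length-area argument of section 2 is in the spirit of Ahlfors
\cite{Ahl}, and Piccinini and Spagnolo \cite{PS} obtained a sharp exponent for a
different problem from an inequality on circles. The weights used in sections 2
and 4 are what produce (\ref{div}) and $\gamma_1$.

\section{Preliminaries}
This section fixes the hypotheses and collects the classical facts that we need.
Throughout, $M:\R\to[1,\infty)$ has Lipschitz constant $\Lambda$, and $A,B$ are
measurable functions on $\cyl$ with
\begin{equation}\label{hyp}
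|B|\le M(s),\qquad |A|\le C(1+|s|).
\end{equation}
Coefficients given only on a half cylinder are extended by $0$. The spaces $E_j$
then refer to this extension. A solution is a continuous function that satisfies
(\ref{eq}) in the sense of distributions; it belongs to $W^{1,4}_{loc}$. We write
$\oint$ for the integral over $0\le t\le2\pi$ with $s$ fixed.

\begin{rem}\label{order}
Let $X=\pa_\varphi-ip(r)\pa_r$, with $p$ continuous on $(0,R]$,
$\re p\ge c|p|>0$, and $\int_0^Rdr/|p|=\infty$. Examples are $p=r^n/\lambda$ with
$n\ge1$, and $p=e^{-1/r}$. The first integral $\zeta=i\varphi+\int_R^r dr'/p(r')$
maps $(0,R)\times\cir$ onto the half cylinder $s<0$. We have
$X=-ip\re(1/p)D$ and $c\le|p\re(1/p)|\le1$. So the equation $Xu=A_0u+B_0\ov u$
with bounded coefficients is also of the form (\ref{eq}) with bounded
coefficients.
\end{rem}

Fix $C_1$ with $|A|+2M\le C_1(1+|s|)$. Let $\F$ be the set of measurable $f$ with
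$|f|\le C_1(1+|s|)$. It is convex, compact and metrizable for the weak-$*$
topology. The function $K=\frac1{4\pi}(\coth\frac\zeta2-\sgn s)$ satisfies
$e^{|s|/2}K\in L^1(\cyl)$ and $DK=\delta(\zeta)-\frac1{2\pi}\delta(s)$. Hence
\[
Tf=K*f+\frac1{2\pi}\int_0^s\!\oint f(s',t)\,dt\,ds'
\]
solves $DTf=f$. The next properties follow from this formula and the interior
estimates for $D$.
\begin{itemize}
\item[(T1)] $T(\F)$ is bounded in $W^{1,4}_{loc}$, and $|Tf|\le C(1+s^2)$ for
$f\in\F$. If $f_\nu\to f$ in $\F$, then $Tf_\nu\to Tf$ locally uniformly.
\item[(T2)] If $|f|\le2M$, then the oscillation of $Tf$ and the $L^2$-norm of
$\nabla Tf$ on $[s-2,s+2]\times\cir$ are at most $C(\Lambda)M(s)$.
\item[(T3)] If $f$ is bounded, then
$|Tf(\zeta)-Tf(\zeta')|\le C\|f\|_\infty(1+|s-s'|)$. If $f$ also has compact
support, then $Tf$ is bounded.
\end{itemize}

If $Du=fu$ with $f\in\F$, then $ue^{-Tf}$ is holomorphic. This is the
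\emph{similarity principle}. It applies to the solutions of (\ref{eq}), with
$f=A+B\ov u/u$ (and $f=0$ where $u$ is zero or undefined). If $u\not\equiv0$, its
zeros are therefore isolated and have positive multiplicity. The winding number of
$u(s,\cdot)$ is nondecreasing in $s$, and it jumps at each circle that contains a
zero. The principle has the following converse.

\begin{lem}\label{schauder}
Let $h\not\equiv0$ be meromorphic on $\cyl$ and let $\zeta_0\in\cyl$. There is
$f\in\F$ such that $u=he^{Tf-Tf(\zeta_0)}$ solves $(\ref{eq})$ away from the poles
of $h$, and $f=A+B\ov u/u$.
\end{lem}
\begin{proof}
For $f\in\F$ define $u$ by this formula. By (T1), the map $f\mapsto A+B\ov u/u$
is continuous from $\F$ to $\F$. The Schauder--Tychonoff theorem gives a fixed
point.
\end{proof}

Let $g,h\in W^{1,4}_{loc}$ be real, with $g$ and $\nabla h$ periodic in $t$.
Smooth approximation shows that, in the sense of distributions,
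\begin{equation}\label{stokes}
\frac d{ds}\oint gh_t\,dt=\oint(g_sh_t-g_th_s)\,dt .
\end{equation}
For $w=x+iy$, the relation $w_s=-iw_t+Dw$ gives
\begin{equation}\label{jac}
x_sy_t-x_ty_s=\im(\ov{w_s}\,w_t)\ge|w_t|^2-|Dw|\,|w_t| .
\end{equation}

The equation adjoint to (\ref{eq}) is
\begin{equation}\label{adj}
Dv=-Av-\ov B\,\ov v ,
\end{equation}
and its coefficients also satisfy (\ref{hyp}). If $u$ solves (\ref{eq}) and $v$
solves (\ref{adj}), then $\re D(uv)=0$, so the form $\im(uv\,d\zeta)$ is closed.
Thus
\[
\langle u,v\rangle_s=\re\oint uv\,dt
\]
does not depend on $s$ in any cylinder where both are solutions. In that case we
omit the subscript.

\section{Basic Solutions}
A \emph{basic solution} is a solution of (\ref{eq}) on $\cyl$ that has no zeros
and satisfies $\max_t\log^+|u|=o(e^{|s|})$ as $|s|\to\infty$. Its winding number
is denoted by $\ind(u)$. We set
\[
E_j=\{0\}\cup\{u\ \text{basic}:\ \ind(u)=j\}.
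\]
For $A=B=0$, $E_j=\C e^{j\zeta}$. In general it is easy to produce elements of
$E_j$, but it is not clear that the sum of two of them is again in $E_j$. We
derive this from a length-area estimate for their quotient.

\subsection{Existence of basic solutions}
\begin{prop}\label{exist}
A solution $u$ on $\cyl$ belongs to $E_j$ if and only if
\begin{equation}\label{form}
u=c\,e^{j\zeta+Tf},\qquad c\in\C,\quad f\in\F .
\end{equation}
For $u\ne0$ one can take $f=A+B\ov u/u$. For every $\zeta_0$, the map
$u\mapsto u(\zeta_0)$ sends $E_j$ onto $\C$.
\end{prop}
\begin{proof}
By (T1), a solution of the form (\ref{form}) is in $E_j$. Conversely, let
$0\ne u\in E_j$. Then $ue^{-Tf}=e^{j\zeta+g}$, where $g=\sum g_ne^{n\zeta}$ is
holomorphic on $\cyl$ and $\re g\le o(e^{|s|})$. The mean of $\re g$ on circles is
constant, so $\oint|\re g|\,dt=o(e^{|s|})$. Hence
$g_ne^{ns}+\ov{g_{-n}}e^{-ns}=o(e^{|s|})$ for $n\ne0$, and $g$ is constant. The
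last assertion is Lemma \ref{schauder} with $h=ce^{j(\zeta-\zeta_0)}$.
\end{proof}

\subsection{A length-area estimate}
In this subsection $w=x+iy\in W^{1,4}_{loc}(\cyl)$ is nonconstant and satisfies
\begin{equation}\label{ineq}
|Dw|\le2M(s)|y| .
\end{equation}
Let $\Gamma_s$ be the loop $t\mapsto w(s,t)$, and let $n(\xi,s)$ be its winding
number about a real point $\xi\notin\Gamma_s$. The similarity principle applies to
$w-\xi$. So for each $\xi$, the function $n(\xi,\cdot)$ is defined off a discrete
set and is nondecreasing. By Fubini's theorem, for almost every $s$ the loop
$\Gamma_s$ is absolutely continuous and misses almost every real $\xi$. We
consider only such $s$.

Suppose that $\Gamma_s$ meets $\R$. The components of $\{t:y(s,t)\ne0\}$
parametrize arcs $\Gamma^i$. The arc $\Gamma^i$ runs from a real point $\xi_i$ to
a real point $\xi_i'$, and $y$ has a constant sign $\epsilon_i$ along it. Let
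$J_i$ be the interval with these end points. Along $\Gamma^i$, the argument of
$w-\xi$ changes by $\pm\pi$ if $\xi\in J_i$, and by $0$ otherwise. Hence
\begin{equation}\label{exc}
2n(\xi,s)=\sum_i\epsilon_i\sgn(\xi_i-\xi_i')\,\mathbf 1_{J_i}(\xi),
\qquad \sum_i|J_i|\le\oint|w_t|\,dt .
\end{equation}
It follows that
\begin{equation}\label{flux}
F(s):=\int_\R\frac{2n(\xi,s)}{1+\xi^2}\,d\xi=-\oint\frac{\sgn y}{1+x^2}\,x_t\,dt,
\qquad F(s)\le\oint|w_t|\,dt .
\end{equation}
If $\Gamma_s$ misses $\R$, then $F(s)=0$ and (\ref{flux}) still holds. The
function $F$ is nondecreasing, and we use its right continuous version on $\R$.
For $\delta>0$ and $k\in\Z$ set
\[
\rho=\frac1{|y|+\delta(1+x^2)},\qquad
\ell_\delta(s)=\oint\rho\,|w_t|\,dt,\qquad M_k=\max_{[k,k+1]}M .
\]

\begin{lem}\label{area}
If $\ell_\delta(s)\ge4\pi M_k+100$ for almost every $s\in(k,k+1)$, then
\[F(k+1)-F(k)\ge\delta M_k .\]
\end{lem}
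\begin{proof}
Write $\ell=\ell_\delta$. The $C^1$ function
\[
\Phi(x,y)=\frac{y\rho}{1+x^2}=\Big(\frac1{1+x^2}-\delta\rho\Big)\sgn y
\]
satisfies $\Phi_y=\delta\rho^2$. Let $S(s)=-\oint\Phi(w)x_t\,dt$. By (\ref{flux})
we have $|S-F|\le\delta\ell$. We apply (\ref{stokes}), (\ref{jac}) and
(\ref{ineq}), and then use $|y|\rho\le1$ and the Cauchy--Schwarz inequality. This
gives, on $(k,k+1)$,
\[
S'\ge\delta\oint\rho^2\big(|w_t|^2-2M_k|y||w_t|\big)dt
\ge\frac\delta{2\pi}\,\ell\,(\ell-4\pi M_k).
\]
Put $\ell_0=4\pi M_k+100$ and $\epsilon=25/(\pi\ell_0)$. Since $\ell\ge\ell_0$, we
have $\ell-4\pi M_k\ge100\,\ell/\ell_0$, and so $S'\ge2\delta\epsilon\ell^2$. Let
$\chi=\sin^2\pi(s-k)$. Then $|\chi'|\le2\pi\sqrt\chi$, and hence
$|\chi'|\ell\le\epsilon\chi\ell^2+\pi^2/\epsilon$. Integrating over $(k,k+1)$, we
obtain
\begin{align*}
F(k+1)-F(k)&\ge\int\chi\,dF=\int\chi S'ds+\int\chi'(S-F)\,ds\\
&\ge\delta\int\Big(\epsilon\chi\ell^2-\frac{\pi^2}\epsilon\Big)ds
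\ge\delta\ell_0\Big(\frac{25}{2\pi}-\frac{\pi^3}{25}\Big)\ge\delta M_k .\qedhere
\end{align*}
\end{proof}

The next lemma bounds the length from below. Spherical distances refer to the
metric $|dw|/(1+|w|^2)$.

\begin{lem}\label{length}
\emph{(a)} If $\Gamma_s$ contains two real points at spherical distance at least
$d$, then $\ell_\delta(s)\ge4\log(d/2\delta)$.

\emph{(b)} If $n(\xi,s)\ge2$ for almost every $\xi$ in an interval $I$, and
$1+|w|^2\le R$ on $\Gamma_s$, then $\ell_\delta(s)\ge8\log(|I|/2\delta R)$.
\end{lem}
\begin{proof}
The function $Y=|y|/(1+|w|^2)$ is $1$-Lipschitz for the spherical metric, and
$\rho\ge(1+|w|^2)^{-1}(Y+\delta)^{-1}$. Consider an arc with real end points and
spherical length $l$, parametrized by spherical arc length $\tau$. On it
$Y\le\min(\tau,l-\tau)$, and so
\begin{equation}\label{arc}
\int\rho\,|dw|\ge2\int_0^{l/2}\frac{d\tau}{\tau+\delta}
=2\log\Big(1+\frac l{2\delta}\Big).
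\end{equation}
In (a) the loop consists of two such arcs with $l\ge d$.

In (b), integration of (\ref{exc}) over $I$ gives $\sum\min(|J_i|,|I|)\ge4|I|$.
The arc $\Gamma^i$ has spherical length at least $|J_i|/R$. By (\ref{arc}) and
the concavity of the logarithm,
\[
\ell_\delta(s)\ge2\sum_i\log\Big(1+\frac{|J_i|}{2\delta R}\Big)
\ge2\sum_i\frac{\min(|J_i|,|I|)}{|I|}\log\Big(1+\frac{|I|}{2\delta R}\Big).
\qedhere
\]
\end{proof}

\subsection{Quotients of basic solutions}
\begin{prop}\label{quot}
Assume $(\ref{div})$. Let $u_1,u_2$ be basic solutions with the same winding
number. If $u_2/u_1$ is real at one point, then it is constant.
\end{prop}
\begin{proof}
By Proposition \ref{exist}, $u_2/u_1=e^\omega$, where $\omega-Tf$ is constant and
$f=B(\ov u_2/u_2-\ov u_1/u_1)$. Thus
\[
|D\omega|=|f|\le2M|\sin\im\omega| .
\]
Suppose that $\omega$ is not constant and that $\im\omega(\zeta_0)\in\pi\Z$. By
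(T2) there is a positive integer $q$ such that the oscillation of $\omega/q$ on
each circle is at most $M(s)/10$. Let
\[
w=\exp\frac{\omega-\omega(\zeta_0)}q .
\]
Since $|\sin q\theta|\le q|\sin\theta|$, the function $w$ satisfies (\ref{ineq}).
Moreover $w(\zeta_0)=1$ and $n(0,s)=0$ for all $s$.

The function $n(1,\cdot)$ jumps at $s_0=\re\zeta_0$. So it is positive to the
right of $s_0$ or negative to the left of $s_0$. The change $\zeta\mapsto-\zeta$,
with $M(s)$ replaced by $M(-s)$, preserves our hypotheses and exchanges the two
cases. We may therefore assume the first. Then there are $s_1$ and
$0<\xi_-<1<\xi_+$ with $n(\xi_\pm,s_1)\ge1$, and hence $n(\xi_\pm,s)\ge1$ for
almost every $s>s_1$. On the other hand $n(\xi,s)=0$ for $\xi=0$ and for large
$\xi$. It follows that $\Gamma_s$ meets both $(0,\xi_-)$ and $(\xi_+,\infty)$. By
the choice of $q$,
\begin{equation}\label{wbound}
|w|\le e^{M(s)/10}\qquad\text{for } s>s_1 .
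\end{equation}
Since $M$ is Lipschitz, (\ref{div}) implies
\begin{equation}\label{sum}
\sum_{k\ge0}M_ke^{-\pi M_k}=\infty .
\end{equation}

\emph{Step 1: some winding number is at least $2$.} The sets $(0,\xi_-)$ and
$(\xi_+,\infty)$ are at a positive spherical distance $d$. For $k>s_1$ take
$\delta=ce^{-\pi M_k}$, with $c>0$ small and independent of $k$. Lemma
\ref{length}(a) gives, on $(k,k+1)$,
\[
\ell_\delta\ge4\pi M_k+4\log(d/2c)\ge4\pi M_k+100 .
\]
By Lemma \ref{area}, $F(k+1)-F(k)\ge cM_ke^{-\pi M_k}$. So $F(s)\to\infty$ by
(\ref{sum}). If $n\le1$ everywhere, then $F\le2\pi$. Hence there are an interval
$I$ and an integer $k_1>s_1$ such that $n(\xi,s)\ge2$ for all $\xi\in I$ and
$s\ge k_1$ at which $n$ is defined.

\emph{Step 2: the contradiction.} For $k\ge k_1$ take $\delta=ce^{-2M_k}$, with a
new small constant $c$. By (\ref{wbound}), Lemma \ref{length}(b) applies on
$(k,k+1)$ with $R=2e^{M_k/5}$. It gives
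\[
\ell_\delta\ge\tfrac{72}5M_k+8\log(|I|/4c)\ge4\pi M_k+100 .
\]
By Lemma \ref{area}, $F(k+1)-F(k)\ge ce^{-2M_k}$. In the other direction,
(\ref{flux}), (\ref{wbound}) and (T2) give
\[
F(k+1)\le\int_{k+1}^{k+2}\!\oint|w|\,|\omega_t|\,dt\,ds\le CM_ke^{M_k/10}.
\]
Therefore $G_k=1+\sum_{l=k_1}^ke^{-2M_l}$ satisfies $G_k\le Ce^{M_k/2}$. For
$k>k_1$ we get
\[
M_ke^{-\pi M_k}\le Ce^{-2M_k}e^{-M_k}\le C\,\frac{G_k-G_{k-1}}{G_k^2}
\le C\Big(\frac1{G_{k-1}}-\frac1{G_k}\Big).
\]
The right side is summable, which contradicts (\ref{sum}).
\end{proof}

\subsection{Main result about basic solutions}
\begin{theo}\label{main}
Let $M:\R\to[1,\infty)$ be Lipschitz.
\begin{enumerate}
\item Suppose that $(\ref{div})$ holds. Then for all measurable $A,B$ satisfying
$(\ref{hyp})$ and every $j\in\Z$, the set $E_j$ is a real vector space of
dimension two. Evaluation at any point is an isomorphism of $E_j$ onto $\C$.
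\item Suppose that $(\ref{div})$ fails. Then there are $A,B$ with $|A|=|B|\le M$
for which $E_0$ is not a vector space and contains three $\R$-independent
solutions.
\end{enumerate}
\end{theo}
\begin{proof}
Assume (\ref{div}) and fix $\zeta_0$. By Proposition \ref{exist} there are
$u_1,u_2\in E_j$ with $u_1(\zeta_0)=1$ and $u_2(\zeta_0)=i$. By Proposition
\ref{quot}, $u_2/u_1$ is nowhere real. So the solutions
$u_1\cos\beta+u_2\sin\beta$, $\beta\in\R$, have no zeros. They satisfy the growth
condition, and by continuity in $\beta$ they have winding number $j$. Hence $E_j$
contains the real span of $u_1$ and $u_2$. Any nonzero $u\in E_j$ agrees at
$\zeta_0$ with an element of this span, and is equal to it by Proposition
\ref{quot}. This proves part 1. Part 2 is proved in section 3.1.
\end{proof}

\section{Examples}
The first example completes the proof of Theorem \ref{main}. The second shows that
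the form (\ref{pure}) is too narrow even for coefficients independent of $r$.

\subsection{Necessity of the divergence condition}
By symmetry we may assume that $\int_0^\infty Me^{-\pi M}ds<\infty$. Let
$\mu=\max(1,M-\pi\Lambda/2)$. Then $\mu+\frac\pi2|\mu'|\le M$ almost everywhere,
and
\[
\alpha(s)=-\int_s^\infty\frac{4\mu(s')}{\sinh\pi\mu(s')}\,ds'
\]
is finite and negative. Define $\theta(s,t)\in[0,\pi/2]$ for $0\le t\le\pi/2$ by
\[
\tan\frac\theta2=\frac{\sinh2\mu t}{\sinh\pi\mu}.
\]
Extend it by $\theta(s,\pi-t)=\pi-\theta(s,t)$ and
$\theta(s,t+\pi)=\theta(s,t)+\pi$. The function $w=e^{\alpha+i\theta}$ is locally
Lipschitz on $\cyl$. It has winding number $1$, and $|w|<1$.

Since $d\log\tan(\theta/2)=d\theta/\sin\theta$, we find for $0<t<\pi/2$ that
\[
\frac{\theta_t-\alpha'}{\sin\theta}
=2\mu\tanh\mu t-2\mu\frac{\sinh2\mu t}{\sinh^2\pi\mu},\qquad
\frac{\theta_s}{\sin\theta}=\mu'\,(2t\coth2\mu t-\pi\coth\pi\mu).
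\]
The first expression is a difference of two numbers in $[0,2\mu]$. The second is
at most $\pi|\mu'|$ in absolute value, because $x\mapsto x\coth\mu x$ is
$1$-Lipschitz. By symmetry these bounds hold almost everywhere on $\cyl$. As
$Dw=(\alpha'-\theta_t+i\theta_s)w$, we get $|Dw|\le2M|\im w|$.

Set $B=Dw/(\ov w-w)$ and $A=-B$. Then $|B|\le M$, and both $1$ and $w$ solve
(\ref{eq}). The solutions $1$ and $2+w$ belong to $E_0$, while $w$ does not. By
Proposition \ref{exist}, $E_0$ also contains a solution $u$ with $u(0)=i$. Since
$w(0)$ is real, the functions $1$, $2+w$ and $u$ are $\R$-independent.
\hfill$\Box$

\subsection{A basic solution with a logarithm}
Let $b\ne0$ and consider $Lu=ibe^{2i\varphi}\,\ov u$. This equation belongs to the
family in section 3 of \cite{Mez}. A function $u=e^{i\varphi}g(r)$ solves it
exactly when $rg'=\lambda g-b\ov g$. This gives the two solutions
\[
(1-i)\,r^ae^{i\varphi}\qquad\text{and}\qquad
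\big(1-b(1-i)\log r\big)\,r^ae^{i\varphi}.
\]
Both are basic with winding number $1$, so they span $E_1$. Only the real multiples
of the first have the form (\ref{pure}). By Theorem \ref{auto} below, every
solution of the form (\ref{pure}) with winding number $1$ lies in $E_1$. So there
is only one independent such solution, and Theorem 2.1 of \cite{Mez} holds only
if logarithms are allowed.

\section{Asymptotic Behavior of the Basic Solutions}
Here we compare basic solutions with different winding numbers when $B$ is
bounded. For $m\ge0$ and an integer $n\ge1$, let $\gamma_n(m)$ be the unique
positive root $\gamma$ of
\begin{equation}\label{gamma}
n\int_0^{2\pi}\frac{d\theta}{\gamma+2m|\sin\theta|}=2\pi .
\end{equation}
Then $\gamma_n(0)=n$, $\gamma_1\le1$, and $\gamma_n$ increases with $n$. For
$m>1/2$, evaluation of the integral gives
$\gamma_1=2m/\cosh\big(\pi\sqrt{m^2-\gamma_1^2/4}\,\big)$. Hence
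$\gamma_1(m)\sim4me^{-\pi m}$ as $m\to\infty$, and (\ref{div}) says that the
integral of $\gamma_1(M(s))$ diverges at both ends.

\subsection{The optimal separation}
\begin{theo}\label{gap}
Suppose that $|B|\le m$. Let $u\in E_j$ and $v\in E_{j+n}$ be nonzero, with
$n\ge1$. Then, with a constant $C$ that depends only on $m$ and $n$,
\[
\Big|\frac vu(s,t)\Big|\ge C^{-1}e^{\gamma_n(m)(s-s')}\Big|\frac vu(s',t')\Big|
\qquad\text{for } s\ge s' .
\]
For no $m$ and $n$ can $\gamma_n(m)$ be replaced by a larger number.
\end{theo}
\begin{proof}
By Proposition \ref{exist}, $v/u=e^\omega$, where
\[
\omega=\alpha+i\theta=n\zeta+Tf+\text{const},\qquad
|D\omega|=|f|\le2m|\sin\theta| .
\]
The function $\theta$ increases by $2\pi n$ along each circle. Put
$\gamma=\gamma_n(m)$ and
\[
\kappa(\theta)=\frac1{\gamma+2m|\sin\theta|},\qquad
G=n\int_0^{2\pi}\kappa^2d\theta,\qquad
H(s)=\frac1G\oint\alpha\,\kappa(\theta)^2\theta_t\,dt .
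\]
We use (\ref{stokes}) and (\ref{jac}), together with
$\kappa^2|\omega_t|^2\ge2\kappa|\omega_t|-1$ and
$2m|\sin\theta|\kappa^2=\kappa-\gamma\kappa^2$. This gives
\begin{align*}
GH'&\ge\oint\kappa^2\big(|\omega_t|^2-2m|\sin\theta||\omega_t|\big)dt
\ge\oint\big((\kappa+\gamma\kappa^2)|\omega_t|-1\big)dt\\
&\ge\oint(\kappa+\gamma\kappa^2)\theta_t\,dt-2\pi=\gamma G,
\end{align*}
where the last equality is (\ref{gamma}). Thus $H'\ge\gamma$. Since
$\oint\kappa^2\theta_t\,dt=G$, property (T2) with $M=\max(m,1)$ shows that
\[
\Big|\int_s^{s+1}H\,ds'-\alpha(s,t)\Big|\le
\frac1{G\gamma^2}\Big(\mathop{\rm osc}_{[s,s+1]\times\cir}\alpha\Big)
\int_s^{s+1}\!\oint|\theta_t|\,dt\,ds'\le C .
\]
The inequality follows.

For optimality, let $\theta(t)$ solve $\theta'=\gamma+2m|\sin\theta|$ with
$\theta(0)=0$. By (\ref{gamma}), $\theta(t+2\pi)=\theta(t)+2\pi n$. Take
$B=-ime^{i\theta}\sgn(\sin\theta)$ and $A=-B$. Then $u=1$ belongs to $E_0$ and
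$v=e^{\gamma s+i\theta(t)}$ belongs to $E_n$.
\end{proof}

\subsection{Coefficients independent of $r$}
\begin{theo}\label{auto}
Let the coefficients of $(\ref{orig})$ be bounded measurable functions of
$\varphi$. For each $j$, the space $E_j$ has a basis of one of the following
types:
\begin{enumerate}
\item $r^{\sigma_j^-}g(\varphi)$ and $r^{\sigma_j^+}h(\varphi)$, with real
$\sigma_j^-\le\sigma_j^+$;
\item $r^\sigma g+\ov{r^\sigma h}$ and $i(r^\sigma g-\ov{r^\sigma h})$, with
$\sigma=\sigma_j^+=\ov{\sigma_j^-}\notin\R$;
\item $r^\sigma g$ and $r^\sigma(h+g\log r)$, with $\sigma=\sigma_j^\pm\in\R$.
\end{enumerate}
Every solution of the form $(\ref{pure})$ belongs to some $E_j$. Moreover,
\begin{equation}\label{spec}
\re\sigma_{j+n}^--\re\sigma_j^+\ge a\,\gamma_n\big(\|B_0\|_\infty/a\big)>0
\qquad(j\in\Z,\ n\ge1).
\end{equation}
\end{theo}
\begin{proof}
The dilations $u(r,\varphi)\mapsto u(e^\tau r,\varphi)$ form a continuous group
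$e^{\tau K_j}$ of linear maps of the plane $E_j$. Thus
$u(r,\varphi)=(e^{K_j\log r}u)(1,\varphi)$. The three types correspond to the real
Jordan forms of $K_j$, whose eigenvalues are $\sigma_j^\pm$. The norm
$|u(1,\varphi)|$ on $E_j$ depends continuously on $\varphi$. So for each
eigenvalue $\sigma$ there is $u\in E_j$ with $\log|u|=\re\sigma\log r+O(1)$. Since
$s=a\log r$, Theorem \ref{gap} gives (\ref{spec}).

Let $u\not\equiv0$ be a solution of the form (\ref{pure}). Its zero set is
invariant under a nontrivial dilation, so it is empty or infinite. By (T3), the
holomorphic factor $ue^{-Tf}$ grows at most exponentially in $|s|$. It is
therefore a Laurent polynomial in $e^\zeta$, and has finitely many zeros. Hence
$u$ has no zeros and is basic.
\end{proof}

\begin{rem}
In \cite{Mez} only one member of a conjugate pair $\sigma,\ov\sigma$ is counted as
a spectral value. So (\ref{spec}) shows that distinct spectral values have
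distinct real parts. This is condition (6.14), or $\mathcal H_2$, of that paper.
When $b=0$, the example in the proof of Theorem \ref{gap} gives equality in
(\ref{spec}). When $b\ne0$ that example depends on $r$, and we do not claim that
(\ref{spec}) is optimal for coefficients independent of $r$.
\end{rem}

\section{The Kernels}
In this section and the next we assume (\ref{hyp}) and (\ref{div}). We construct
Cauchy kernels whose consecutive differences are basic solutions of the adjoint
equation. The spaces of basic solutions of (\ref{adj}) are denoted by $E_j^*$.

Let $A_\nu,B_\nu$ be equal to $A,B$ for $|s|\le\nu$ and to $0$ elsewhere. Let
$E_j^\nu$ and $E_j^{*\nu}$ be the corresponding spaces. By the similarity
principle and (T3), $E_j^\nu$ consists exactly of the solutions of the truncated
equation that are $O(e^{js})$ on all of $\cyl$. The same is true of $E_j^{*\nu}$.

\begin{lem}\label{trunc}
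\emph{(a)} Let $u_\nu\in E_j^\nu$, and suppose that $u_\nu(\zeta_1)\to c$ at some
point $\zeta_1$. Then $u_\nu$ converges locally uniformly to the element of $E_j$
with value $c$ at $\zeta_1$. The same holds for the adjoint equation.

\emph{(b)} If $u\in E_j$, $v\in E_k^*$ and $j+k\ne0$, then $\langle u,v\rangle=0$.
\end{lem}
\begin{proof}
Write $u_\nu$ in the form (\ref{form}). By (T1) and the compactness of $\F$, every
subsequence has a further subsequence that converges locally uniformly to a
solution of (\ref{eq}) of the form (\ref{form}). By Theorem \ref{main}, the limit
is determined by $c$. This proves (a).

For the truncated equations, $uv=O(e^{(j+k)s})$ tends to $0$ at one end of $\cyl$,
so $\langle u,v\rangle=0$. Part (b) now follows from (a).
\end{proof}

\begin{theo}\label{kernel}
Let $\zeta_0=s_0+it_0\in\cyl$ and $|c|=1$. There are $f_N\in\F$, $N\in\Z$, such
that the functions
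\begin{equation}\label{Om}
\Omega_N(\zeta)=c\,\frac{e^{-N(\zeta-\zeta_0)}}{1-e^{-(\zeta-\zeta_0)}}\,
e^{Tf_N(\zeta)-Tf_N(\zeta_0)}
\end{equation}
solve $(\ref{adj})$ for $\zeta\ne\zeta_0$, and
$v_N=\Omega_N-\Omega_{N+1}$ belongs to $E^*_{-N}$. If $u$ solves $(\ref{eq})$ near
$[s_1,s_2]\times\cir$ and $s_1<s_0<s_2$, then
\begin{equation}\label{cauchy}
2\pi\re\big(cu(\zeta_0)\big)=\langle u,\Omega_N\rangle_{s_2}
-\langle u,\Omega_N\rangle_{s_1}.
\end{equation}
\end{theo}
\begin{proof}
Lemma \ref{schauder}, applied to the truncated adjoint equation, gives solutions
$\Omega_N^\nu$ of the form (\ref{Om}) in which $f_N^\nu$ has compact support. Let
$v_N^\nu=\Omega_N^\nu-\Omega_{N+1}^\nu$. The functions $Tf$ are locally H\"older
continuous with exponent $1/2$, so $v_N^\nu=O(|\zeta-\zeta_0|^{-1/2})$ near
$\zeta_0$. A cutoff argument shows that $v_N^\nu$ solves the equation across
$\zeta_0$ in the sense of distributions. It lies in $L^3_{loc}$, hence in
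$W^{1,3}_{loc}$, and so it is continuous. By (T3), both $\Omega_N^\nu$ and
$\Omega_{N+1}^\nu$ are $O(e^{-Ns})$ at both ends. Therefore
$v_N^\nu\in E_{-N}^{*\nu}$.

Choose a subsequence along which $f_N^\nu$ converges in $\F$ for every $N$, and
call the limits $f_N$. Then $\Omega_N$ solves (\ref{adj}) off $\zeta_0$, and
$v_N\in E_{-N}^*$ by Lemma \ref{trunc}(a). Finally, $\im(u\Omega_N\,d\zeta)$ is
closed off $\zeta_0$, and $(\zeta-\zeta_0)\Omega_N\to c$ at $\zeta_0$. Formula
(\ref{cauchy}) follows from Stokes' theorem.
\end{proof}

\section{The Homogeneous Equation}
We use the kernels to expand an arbitrary solution in basic solutions. We then
identify the leading term at the characteristic circle, which corresponds to
$s=-\infty$.

\subsection{Laurent expansion}
\begin{theo}\label{laurent}
The pairing $E_j\times E_{-j}^*\to\R$ is nondegenerate. Let $I$ be an open
interval, bounded or not, and let $u$ solve $(\ref{eq})$ in $I\times\cir$. Define
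$u_j\in E_j$ by
\begin{equation}\label{coef}
\langle u_j,v\rangle=\langle u,v\rangle\qquad\text{for all } v\in E_{-j}^* .
\end{equation}
Then $u=\sum_{j\in\Z}u_j$, and the series converges absolutely and uniformly on
compact subsets of $I\times\cir$. No other series with terms in the $E_j$
converges locally uniformly to $u$.
\end{theo}
\begin{proof}
Let $s_1<s_0<s_2$ be in $I$. By (\ref{Om}) and (T1),
\begin{equation}\label{est}
|\langle u,\Omega_N\rangle_{s_2}|\le Ce^{-N(s_2-s_0)},\qquad
|\langle u,\Omega_N\rangle_{s_1}|\le Ce^{N(s_0-s_1)} .
\end{equation}
Here $C$ is independent of $N$ and $c$, and is uniform for $\zeta_0$ in compact
subsets of $(s_1,s_2)\times\cir$. Summing the differences $v_N$, we get
\[
\langle u,\Omega_0\rangle_{s_2}=\sum_{N\ge0}\langle u,v_N\rangle,\qquad
-\langle u,\Omega_0\rangle_{s_1}=\sum_{N<0}\langle u,v_N\rangle .
\]
So (\ref{cauchy}) becomes
\begin{equation}\label{expand}
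2\pi\re\big(cu(\zeta_0)\big)=\sum_{N\in\Z}\langle u,v_N\rangle .
\end{equation}

Apply this first to $w\in E_j$. By Lemma \ref{trunc}(b),
$2\pi\re(cw(\zeta_0))=\langle w,v_j\rangle$. Hence no nonzero element of $E_j$ is
orthogonal to $E_{-j}^*$. Both spaces have dimension two, so the pairing is
nondegenerate and $u_j$ is well defined. Taking $w=u_j$, we find
\[
2\pi\re\big(cu_j(\zeta_0)\big)=\langle u,v_j\rangle .
\]
Since $c$ is an arbitrary unit number, (\ref{est}) shows that $u_j$ tends to $0$
geometrically as $|j|\to\infty$, uniformly on compact sets. Then (\ref{expand})
gives $u=\sum u_j$. Uniqueness follows by pairing with $E_{-j}^*$ and using Lemma
\ref{trunc}(b).
\end{proof}

\subsection{Behavior near the characteristic circle}
\begin{theo}\label{lead}
Let $A$ be bounded and $|B|\le m$. Let $u\not\equiv0$ solve $(\ref{eq})$ for
$s<s_0$, and suppose that $u=O(e^{N|s|})$ as $s\to-\infty$ for some $N$. Then the
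Laurent series of $u$ has a first nonzero term $u_j$, and
\[
u=u_j\big(1+O(e^{\gamma_1(m)s})\big)\qquad\text{as } s\to-\infty .
\]
In particular $u$ has no zeros near the characteristic circle. The exponent
$\gamma_1(m)$ is optimal.
\end{theo}
\begin{proof}
Fix $\zeta_1=s_1+it_1$ with $s_1<s_0$. By (\ref{form}) and (T3) there is $C_2$
such that, for every $k$ and every nonzero $w$ in $E_k$ or $E_k^*$,
\begin{equation}\label{growth}
\Big|\log\Big|\frac{w(\zeta)}{w(\zeta_1)}\Big|-k(s-s_1)\Big|\le C_2(1+|s-s_1|).
\end{equation}
If $k<-N-C_2$ and $v\in E_{-k}^*$, then $uv\to0$ as $s\to-\infty$. So $u_k=0$ by
(\ref{coef}), and there is a first nonzero term $u_j$.

The numbers $u_k(\zeta_1)$ are bounded. For an integer $l\ge j+2C_2+1$,
(\ref{growth}) therefore gives, as $s\to-\infty$,
\[
\sum_{k\ge l}|u_k|=O(e^{(l-C_2)s})=O(e^s|u_j|).
\]
Each of the finitely many terms with $j<k<l$ is $O(e^{\gamma_1(m)s}|u_j|)$ by
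Theorem \ref{gap}. Since $\gamma_1\le1$, the estimate follows. For optimality take
$u=1+v$ in the example of Theorem \ref{gap}, with $n=1$.
\end{proof}

For equation (\ref{orig}) the conclusion reads $u=u_j(1+O(r^{a\gamma}))$, with
$\gamma=\gamma_1(\|B_0\|_\infty/a)$.

\section{The Second Order Equation}
We close with the real operator
\[
P=L\ov L+\beta L+\ov\beta\,\ov L,
\]
where $\beta(r,\varphi)$ is bounded and measurable. Section 12 of \cite{Mez}
reduces a class of operators with a point singularity to this form, with $\beta$
depending on both variables. The series expansion in section 10 of \cite{Mez}
requires $\beta$ to be independent of $r$ and to satisfy an integrality condition.
Neither restriction is needed.

We use the reduction to first order from section 9 of \cite{Mez}, without its
integrating factor. For a real function $U\in W^{2,4}_{loc}$ put
$w=\ov DU=U_s-iU_t$. Then $PU=0$ is equivalent to
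\begin{equation}\label{second}
Dw=\ov Bw+B\ov w,\qquad B=i\beta/a .
\end{equation}
Let $E_j$ be the spaces of basic solutions of (\ref{second}). Fix a point
$\zeta_0$, and let $V_j$ be the space of real solutions $U$ of $PU=0$ on $\cyl$
with $U(\zeta_0)=0$ and $\ov DU\in E_j$.

\begin{theo}
We have $\dim V_0=1$ and $\dim V_j=2$ for $j\ne0$. Every real solution of $PU=0$
in a cylinder $I\times\cir$ that contains $\zeta_0$ has a unique expansion
\[
U=U(\zeta_0)+\sum_{j\in\Z}U_j,\qquad U_j\in V_j,
\]
that converges in $C^1$ on compact sets. A nonconstant solution that is bounded
near $r=0$ has no critical points near $r=0$.
\end{theo}
\begin{proof}
If $w$ solves (\ref{second}), then $Dw$ is real, so the form $\re(w\,d\zeta)$ is
closed. The constant $i$ solves the adjoint equation and belongs to $E_0^*$. The
period of $\re(w\,d\zeta)$ is $\langle w,i\rangle$. Hence $w=\ov DU$ for a
single-valued real $U$ exactly when $\langle w,i\rangle=0$. By Lemma
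\ref{trunc}(b), this holds on all of $E_j$ when $j\ne0$. By Theorem \ref{laurent},
it holds exactly on a line in $E_0$. This gives the dimensions.

Now expand $w=\ov DU$ as $\sum w_j$. By (\ref{coef}),
$\langle w_0,i\rangle=\langle w,i\rangle=0$. So each $w_j$ equals $\ov DU_j$ for a
unique $U_j\in V_j$, and integration gives the expansion of $U$. If $U$ is bounded
as $s\to-\infty$, then so is $w$, by interior estimates. Theorem \ref{lead} then
gives the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ahl} L. Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta
Math. 65 (1935), 157--194.
\bibitem{BMV} J. B. van den Berg, S. Muna\`o and R. C. A. M. Vandervorst,
\emph{The Poincar\'e--Bendixson theorem and the non-linear Cauchy--Riemann
equations}, arXiv:1604.05241.
\bibitem{Bers} L. Bers, \emph{Theory of Pseudo-Analytic Functions}, New York
University, 1953.
\bibitem{CLM} S.-N. Chow, K. Lu and J. Mallet-Paret, \emph{Floquet bundles for
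scalar parabolic equations}, Arch. Rational Mech. Anal. 129 (1995), 245--304.
\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of
pseudo-holomorphic curves in symplectisations II: Embedding controls and algebraic
invariants}, Geom. Funct. Anal. 5 (1995), 270--328.
\bibitem{LM} B. de Lessa Victor and A. Meziani, \emph{A generalized CR equation
with isolated singularities}, arXiv:2111.11484.
\bibitem{Mez-JFA} A. Meziani, \emph{On planar elliptic structures with infinite
type degeneracy}, J. Funct. Anal. 179 (2001), 333--373.
\bibitem{Mez-CV} A. Meziani, \emph{Representation of solutions of a singular
Cauchy--Riemann equation in the plane}, Complex Var. Elliptic Equ. 53 (2008),
1111--1130.
\bibitem{Mez} A. Meziani, \emph{On first and second order planar elliptic equations
with degeneracies}, arXiv preprint, October 2009; Mem. Amer. Math. Soc. 217 (2012),
no. 1019.
\bibitem{PS} L. C. Piccinini and S. Spagnolo, \emph{On the H\"older continuity of
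solutions of second order elliptic equations in two variables}, Ann. Scuola Norm.
Sup. Pisa 26 (1972), 391--402.
\bibitem{Tun} A. Tungatarov, \emph{Carleman--Vekua equation with a singular
point}, arXiv:1406.6922.
\bibitem{Usm} Z. D. Usmanov, \emph{A certain class of generalized Cauchy--Riemann
systems with a singular point}, Siberian Math. J. 14 (1973), 751--758.
\bibitem{Vek} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press,
1962.
\end{thebibliography}

\end{document}
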